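\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\introheading}[1]{\par\smallskip\noindent\textbf{#1.}}

\title[Embedded minimal real K\"ahler submanifolds]{Embedded minimal real K\"ahler submanifolds of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimensions in which Euclidean space contains a complete embedded minimal K\"ahler submanifold of real codimension two that is neither holomorphic nor a product. In complex dimension at least three there are none. In particular, all the irreducible non-holomorphic examples of Dajczer and Gromoll in those dimensions have double points. In complex dimension two we give explicit Weierstrass data for continuous families of properly embedded examples in $\R^6$, including embeddings of $\C^2$. They are obtained by coupling one coordinate of an embedded minimal surface in $\R^3$ with one coordinate of the helicoid.
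\end{abstract}

\maketitle

\section{Introduction}

A \emph{real K\"ahler submanifold} is an isometric immersion $f:M^{2n}\to\R^N$ of a connected K\"ahler manifold of complex dimension $n$. The minimal ones are higher-dimensional counterparts of minimal surfaces: they are pluriharmonic and have a Weierstrass representation \cite{DG1,DR1}. Completeness restricts them strongly. In codimension one, every complete example is a cylinder over a surface in $\R^3$ \cite{Ab,FZ1}. In codimension two, the evident examples are complex hypersurfaces of $\C^{n+1}$, minimal surfaces in $\R^4$, products of two minimal surfaces in $\R^3$, and cylinders over these.

Dajczer and Rodr\'iguez \cite{DR2} proved that for $n\ge3$ a complete minimal real K\"ahler submanifold of $\R^{2n+2}$ is holomorphic, is a cylinder over a submanifold of $\R^6$, or is ruled by complex hypersurfaces. Dajczer and Gromoll \cite{DG2} parametrized the ruled ones and showed that irreducible non-holomorphic examples exist in abundance. The case $n=2$ lies outside this classification. There, Furuhata \cite{Fu} found a complete non-holomorphic immersion of $\C^2$ into $\R^6$, and Hennes \cite{He} gave a local description. Arezzo, Pirola and Solci \cite{APS} constructed further families of immersions. They also obtained non-holomorphic embeddings of all affine algebraic manifolds, with no bound of two on the codimension.

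These results leave open whether the new examples in codimension two have embedded counterparts:
\begin{quote}
\emph{For which $n$ does $\R^{2n+2}$ contain a complete embedded minimal real K\"ahler submanifold $M^{2n}$ that is irreducible and not holomorphic?}
\end{quote}
For $n=1$ there are many. For $n\geq2$, the double points of a generic immersion form a set of dimension $2n-2$, so general position is of no help. To our knowledge the question has not been answered for any $n\ge2$.

We show that the answer is $n\le 2$. We say that a minimal surface $X:\Sigma\to\R^3$ has \emph{no flux in the direction $e$} if the harmonic function $e\cdot X$ has a single-valued conjugate. The helicoid, the catenoid, Riemann's examples and Scherk's singly periodic surfaces all have such a direction.

\begin{mainthm}
\textup{(A)} Let $f:M^{2n}\to\R^{2n+2}$, $n\ge3$, be an injective minimal isometric immersion of a complete K\"ahler manifold. Then either $f$ is holomorphic, or $M=M_1^4\times\C^{n-2}$ and $f=f_1\times\mathrm{id}$ for some $f_1:M_1^4\to\R^6$.

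\textup{(B)} Let $\Sigma\subset\R^3$ be a connected, nonflat, properly embedded minimal surface with no flux in some direction. For each $\tau>0$ there is a minimal real K\"ahler submanifold $f_\tau:\Sigma\times\C\to\R^6$ with the following properties:
\begin{enumerate}
\item $f_\tau$ is a proper embedding, and hence complete;
\item no open subset of the induced metric is a Riemannian product;
\item the image is not a complex submanifold for any orthogonal complex structure on $\R^6$, and it lies in no affine hyperplane;
\item $f_\tau$ is not complex ruled;
\item the metrics induced by $f_\tau$ and $f_{\tau'}$ are not isometric if $\tau\ne\tau'$.
\end{enumerate}
\end{mainthm}

For example, let $\Sigma$ be the helicoid and put $C=\cosh\tau$, $S=\sinh\tau$. We obtain the following embedding of $\C^2$, with coordinates $x+iy$ and $a+ib$:
\begin{align*}
f_\tau=\bigl(&y,\ \sinh x\sin y,\ C\sinh x\cos y-S\cosh a\sin b,\\
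&b,\ \sinh a\sin b,\ C\sinh a\cos b+S\cosh x\sin y\bigr).
\end{align*}
Riemann's and Scherk's surfaces give examples of infinite topological type.

\introheading{Construction strategy}
We start from the product of $\Sigma$ and the helicoid. To a coordinate of the first factor we add a multiple of a conjugate coordinate of the second. This keeps the map pluriharmonic but destroys the conformality condition, which we restore by an opposite change in the second factor. The combined deformation is a complex rotation of the Weierstrass data. For surfaces such rotations go back to Goursat; see also \cite{HO}. We then prove embeddedness by recovering the embedded surface $\Sigma$ from the deformed coordinates. Lee and Yeon \cite{LY} use an argument of this kind for surfaces in $\R^5$, where the recovery is a linear projection. Here it is nonlinear and depends on a special property of the helicoid.

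\introheading{The obstruction in higher dimensions}
Two rulings of an embedded submanifold cannot meet if together they span more than a tangent space. For $n\ge3$ we show that this forbids nearby rulings from twisting, except in the way allowed for a complex hypersurface.

\introheading{Remaining questions}
We do not classify the embedded examples in $\R^6$. In particular, we do not know whether an irreducible non-holomorphic one can be complex ruled, or whether its Weierstrass data must be a complex rotation of product data.

\smallskip
Section \ref{pre} recalls the Weierstrass representation. Section \ref{ruled} proves part (A). Section \ref{data} presents the data for $f_\tau$, and Section \ref{proof} proves part (B).

\section{Preliminaries}\label{pre}

A dot denotes the complex bilinear extension of the Euclidean inner product to $\C^N$, and $\perp$ refers to this form. A subspace $E$ is \emph{isotropic} if $E\subset E^\perp$. In that case $E\cap\overline E=0$, so $\dim E\le N/2$.

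\subsection{The Weierstrass representation}
Let $M$ be a connected complex manifold with complex structure $J$. Let $\Phi=(\phi_1,\dots,\phi_N)$ be closed holomorphic $1$-forms such that
\begin{itemize}
\item[(W1)] $\sum_j\phi_j^2=0$ as a symmetric $2$-tensor;
\item[(W2)] $\Phi:T_pM\to\C^N$ is injective for every $p$;
\item[(W3)] all real periods of $\Phi$ vanish.
\end{itemize}
Then $f=\Re\int\Phi$ satisfies $|df(v)|^2=\frac12|\Phi(v)|^2$. Hence $f$ is an immersion and the induced metric is K\"ahler. Since $f$ is pluriharmonic, it is minimal. Conversely, every minimal isometric immersion of a K\"ahler manifold into $\R^N$ is of this form \cite{DG1,DR1}, with
\begin{equation}\label{Phi}
\Phi(v)=df(v)-i\,df(Jv).
\end{equation}
In particular, $f$ and the metric are real analytic.

We write $F$ for a local primitive of $\Phi$. The spaces $\mathcal T_p=\Phi(T_pM)\subset\C^N$ are isotropic and depend holomorphically on $p$.

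Up to a constant factor, $F$ is a holomorphic isometric immersion into $\C^N$. Let $\alpha$ be its second fundamental form. For constant vector fields $Z,W$ in a holomorphic chart, $\alpha(Z,W)$ is the class of $\partial_Z\partial_WF$ modulo $\mathcal T_p$. By the Gauss equation, the holomorphic bisectional curvature of unit vectors $Z,W$ is a negative constant times $|\alpha(Z,W)|^2$.

\subsection{Holomorphic, cylindrical and ruled submanifolds}
We call $f$ \emph{holomorphic} if $df\circ J=J_0\circ df$ for an orthogonal complex structure $J_0$ on $\R^N$. We say that $f$ \emph{splits off a plane} if $M=M_1\times\C$ as a K\"ahler manifold and $f=f_1\times\mathrm{id}$.

\begin{lemma}\label{criteria}
Let $M$ be complete, let $N$ be even, and let $U\subset M$ be a nonempty open set.
\begin{enumerate}
\item $f$ is holomorphic if and only if the spaces $\mathcal T_p$, $p\in U$, lie in one isotropic subspace.
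\item $f$ splits off a plane if and only if the spaces $\mathcal T_p$, $p\in U$, have a common nonzero vector.
\end{enumerate}
\end{lemma}

\begin{proof}
By analytic continuation we may take $U=M$. The maximal isotropic subspaces are exactly the $i$-eigenspaces of the orthogonal complex structures, so (1) follows from \eqref{Phi}.

Suppose that $0\ne\xi\in\mathcal T_p$ for all $p$. The plane $\Pi=\{\Re(t\xi):t\in\C\}$ is then everywhere tangent to $f$. Its constant vectors define parallel vector fields on $M$, and $J$ preserves this space of fields. Their flows are complete and act on $f$ by translations. Therefore $M=f^{-1}(\Pi^\perp)\times\Pi$. The converse is clear.
\end{proof}

Both criteria hold for $f$ if and only if they hold for its lift to the universal cover.

A \emph{ruling} is a local complex hypersurface of $M$ that $f$ maps onto an open subset of an affine subspace. We call $f$ \emph{complex ruled} if a ruling passes through every point of some nonempty open set. This is weaker than the usual definition, which asks for a foliation.

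\section{The Dajczer--Rodr\'iguez Classification and Embeddedness}\label{ruled}

We use the following form of the classification.

\begin{thm}[Dajczer--Rodr\'iguez \cite{DR2}; see also \cite{DG2}]\label{DR}
Let $f:M^{2n}\to\R^{2n+2}$, $n\ge3$, be a minimal isometric immersion of a complete simply connected K\"ahler manifold. Then $f$ is holomorphic, or $f$ is a cylinder $f_1\times\mathrm{id}:M_1^4\times\C^{n-2}\to\R^6\times\C^{n-2}$, or $f$ is complex ruled.
\end{thm}

The new step is the following.

\begin{prop}\label{key}
Let $f:M^{2n}\to\R^{2n+2}$, $n\ge3$, be a complete, injective, complex ruled minimal real K\"ahler submanifold. Then $f$ is holomorphic or splits off a plane.
\end{prop}

\begin{proof}[Proof of part \textup{(A)}, assuming Proposition \ref{key}]
Apply Theorem \ref{DR} to the universal cover. In the first two cases, Lemma \ref{criteria} shows that $f$ is holomorphic or splits off a plane. In the third case $f$ itself is complex ruled, and Proposition \ref{key} gives the same conclusion.

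If $f=f_1\times\mathrm{id}$, then $f_1$ is again complete, injective, minimal and of codimension two. If $f_1$ is holomorphic, so is $f$. We repeat the argument until either the map is holomorphic or its complex dimension is two.
\end{proof}

For the rest of this section, $f$ is as in Proposition \ref{key} and $N=2n+2$.

\subsection{A holomorphic family of rulings}

\begin{lemma}\label{chart}
Near some point of $M$ there are holomorphic coordinates $(v,u_1,\dots,u_{n-1})$, centered at that point, in which
\begin{equation}\label{normal}
F=\gamma(v)+\sum_{j=1}^{n-1}u_j\,\xi_j(v),
\end{equation}
where $\gamma$ and the $\xi_j$ are holomorphic maps from a disk into $\C^N$.
\end{lemma}

\begin{proof}
A ruling is totally geodesic, and $df$ sends its parallel vector fields to constant vectors. Since $J$ is parallel, \eqref{Phi} shows that $\Phi$ does the same. So $F$ maps each ruling onto an open subset of a complex affine $(n-1)$-plane.

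In suitable linear coordinates, a small ruled piece of the image of $F$ is the graph of a holomorphic map $G$ on a domain $D\subset\C^n$. Let $\mathcal Z$ be the set of pairs $(x,H)$, with $x\in D$ and $H\subset\C^n$ a linear hyperplane, such that $G$ is affine on $x+H$ near $x$. This says that the homogeneous Taylor polynomials of $G$ at $x$ of degree at least two all vanish on $H$. Hence $\mathcal Z$ is a complex analytic set.

The projection $\mathcal Z\to D$ is onto, and $\mathcal Z$ is a countable union of complex manifolds. By Sard's theorem the projection is a submersion at some point of one of them. It therefore has a local holomorphic section $x\mapsto H(x)$.

After an affine change of coordinates, the section is defined near $0$ and $H(0)=\{x_n=0\}$. The affine hyperplane assigned to $(0,v)$ then consists of the points $(u,\,v+\sum_ja_j(v)u_j)$, with $a_j$ holomorphic. The pair $(v,u)$ is a coordinate system near $0$, and $F$ is affine in $u$.
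\end{proof}

We shrink the $v$-disk freely from now on. Put
\[
\Xi(v)=\operatorname{span}_\C\{\xi_j(v)\},\qquad R_v=\Re\,\Xi(v),\qquad A_v=\Re\gamma(v)+R_v .
\]
Thus $A_v$ is the affine $(2n-2)$-plane containing the image of a ruling, and the complexification of $R_v$ is $\Xi(v)\oplus\overline{\Xi(v)}$.

\begin{lemma}\label{meet}
If $A_v\cap A_w\neq\emptyset$, then $\dim(R_v+R_w)\le2n$.
\end{lemma}

\begin{proof}
Let $p$ be the point $(v,0)$, and let $V\subset T_pM$ be the tangent space of the ruling through it. For small $x\in V$ we have
\[
f(\exp_px)=f(p)+df_p(x).
\]
Both sides are real analytic and, by completeness, are defined on all of $V$. So the identity holds on $V$. Differentiating it, we see that every point of $A_v$ is $f(q)$ for some $q$ with $R_v\subset df(T_qM)$. The same holds for $w$.

Since $f$ is injective, a common point of $A_v$ and $A_w$ has a single preimage $q$. Hence $R_v+R_w\subset df(T_qM)$.
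\end{proof}

We will combine this with an elementary remark. Suppose that $\Xi(v)+\Xi(w)$ contains vectors which converge, as $w\to v$, to a spanning set of a subspace $L\subset\C^N$. By lower semicontinuity of rank,
\begin{equation}\label{rank}
\dim_\R(R_v+R_w)\ \ge\ \dim_\C(L+\overline L)\qquad\text{for all $w\ne v$ close to $v$.}
\end{equation}
The right side cannot equal $N$. If it did, then $R_v+R_w=\R^N$, so $A_v$ and $A_w$ would meet, contrary to Lemma \ref{meet}.

\subsection{Proof of Proposition \ref{key}}
Let $E(v)$ be the span of the vectors $\xi_j(v)$ and $\xi_j'(v)$. Insert \eqref{normal} into (W1) and compare coefficients in $u$. This shows that
\begin{equation}\label{iso}
E(v)+\C\gamma'(v)\ \text{ is isotropic.}
\end{equation}
This subspace contains $\mathcal T_{(v,u)}$ for all small $u$. We may assume that $E$ has constant dimension $n-1+r$, and \eqref{iso} gives $r\le2$.

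If $r=0$, then $\Xi$ is constant, and $f$ splits off a plane by Lemma \ref{criteria}.

If $r=2$, then $E+\overline E=\C^N$. The difference quotients $(\xi_j(w)-\xi_j(v))/(w-v)$ show that \eqref{rank} applies with $L=E(v)$. We have just seen that this is impossible.

Suppose that $r=1$. Differentiation of sections induces a surjective bundle map $\Xi\to E/\Xi$. Its kernel $\Xi_0$ has rank $n-2\ge1$; this is where we use $n\geq3$. If $\Xi_0$ is constant, then $f$ splits off a plane. Otherwise we may choose a holomorphic section $\eta$ of $\Xi_0$ whose derivative $\xi=\eta'$ lies nowhere in $\Xi_0$. Then $\xi$ is a section of $\Xi$, and $E=\Xi\oplus\C\xi'$. Put
\[
E_2=E+\C\xi''.
\]
The derivative of every holomorphic section of $E$ lies in $E_2$. There are two cases.

\smallskip
\emph{Case 1: $E_2\equiv E$.} Then $E$ is a constant isotropic subspace of dimension $n$. The quotient $E^\perp/E$ is a nondegenerate plane, so it contains exactly two null lines. By \eqref{iso}, the class of $\gamma'(v)$ lies in their union. Being holomorphic, it stays in one of them. Thus the spaces $\mathcal T_{(v,u)}$ lie in one isotropic subspace, and $f$ is holomorphic by Lemma \ref{criteria}.

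\smallskip
\emph{Case 2: $E_2\not\equiv E$.} We may assume that $\dim E_2=n+1$ everywhere, and we derive a contradiction.

Put $t=w-v$. Since $\eta(v)$ and $\xi(v)$ belong to $\Xi(v)$, Taylor's formula gives, modulo $\Xi(v)$,
\[
\frac{\xi(w)}t\equiv\xi'(v)+O(t),\qquad
\frac{12}{t^3}\Bigl(\frac t2\,\xi(w)-\eta(w)\Bigr)\equiv\xi''(v)+O(t).
\]
So \eqref{rank} applies with $L=E_2(v)$. In particular, $E_2+\overline{E_2}\ne\C^N$.

For a section $\zeta$ of $\Xi$ we have $\xi''\cdot\zeta=-\xi'\cdot\zeta'=0$. Also $\xi''\cdot\xi'=0$, because $\xi'\cdot\xi'\equiv0$. Hence $E_2\subset E^\perp$. Since $e\cdot\bar e>0$ for $e\neq0$, we have $E^\perp\cap(E+\overline E)=E$. It follows that $\xi''\notin E+\overline E$, and therefore
\[
\dim(E_2+\overline{E_2})=2n+1 .
\]
Let $\nu(v)\in\R^N$ be a smooth unit vector orthogonal to this subspace. Counting dimensions, we get $E_2^\perp=E\oplus\C\nu$.

We claim that $\nu$ is constant. Differentiate $\nu\cdot e=0$ with respect to $\bar v$, where $e$ is a holomorphic section of $E_2$. This gives $\nu_{\bar v}\in E_2^\perp$. As $\nu_{\bar v}\cdot\nu=0$, we conclude that $\nu_{\bar v}\in E$. On the other hand, if $e$ is a holomorphic section of $E$, then
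\[
\nu_{\bar v}\cdot\bar e=-\nu\cdot\overline{e'}=0 .
\]
Hence $\nu_{\bar v}=0$. Since $\nu$ is real, it is constant.

Each $A_v$ therefore lies in the hyperplane $\{x:\nu\cdot x=\ell(v)\}$, where $\ell=\Re(\nu\cdot\gamma)$ is harmonic. A level set of a harmonic function on a disk has no isolated points. So there are $w\ne v$ arbitrarily close to $v$ with $\ell(w)=\ell(v)$. For such $w$, the planes $A_v$ and $A_w$ lie in the same hyperplane. By \eqref{rank}, $R_v+R_w$ is the whole $(2n+1)$-dimensional direction space of that hyperplane. Thus $A_v$ and $A_w$ meet, which contradicts Lemma \ref{meet}. \qed

\begin{rmk}
Part (A) does not extend to codimension three. The product of the helicoid and the quadric $\{u_1^2+\dots+u_n^2=1\}\subset\C^n$, $n\geq2$, is properly embedded in $\R^{2n+3}$. It is not holomorphic and does not split off a plane.
\end{rmk}

\begin{rmk}
Florit and Zheng \cite{FZ2} proved that a complete real analytic real K\"ahler submanifold of codimension two that is not everywhere minimal is a cylinder over a submanifold of $\R^6$. Together with part (A), this shows that for $n\ge3$ every complete, embedded, irreducible, real analytic real K\"ahler submanifold of $\R^{2n+2}$ is holomorphic.
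\end{rmk}

\section{Weierstrass Data for $f_\tau$}\label{data}

\subsection{Explicit Weierstrass data}
Let $X=(X_1,X_2,X_3):\Sigma\to\R^3$ be as in part (B). After a rotation, it has no flux in the direction of the third axis. Thus there is a holomorphic function $h=X_3+iX_3^*$ on $\Sigma$, and the Weierstrass data of $X$ have the form
\[
\psi=(\psi_1,\psi_2,dh).
\]

For $w=a+ib\in\C$, put $k=\sinh w$ and
\[
\chi=(-i\,dw,\ -i\sinh w\,dw,\ dk).
\]
These are Weierstrass data of the helicoid
\[
Y(w)=(Y_1,Y_2,Y_3)=(b,\ \sinh a\sin b,\ \sinh a\cos b).
\]
The map $Y$ is a proper embedding of $\C$. The conjugate of its third coordinate is
\[
Y_3^*=\Im k=\cosh a\sin b .
\]

Fix $\tau>0$ and write $C=\cosh\tau$, $S=\sinh\tau$. On $\Sigma\times\C$ define $\Phi=(\phi_1,\dots,\phi_6)$ by
\begin{equation}\label{forms}
\begin{aligned}
\phi_1&=\psi_1, &\phi_2&=\psi_2, &\phi_3&=C\,dh+iS\,dk,\\
\phi_4&=-i\,dw,\quad &\phi_5&=-i\sinh w\,dw,\quad &\phi_6&=C\,dk-iS\,dh .
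\end{aligned}
\end{equation}
The corresponding map is
\begin{equation}\label{map}
f_\tau=\bigl(X_1,\ X_2,\ CX_3-SY_3^*,\ Y_1,\ Y_2,\ CY_3+SX_3^*\bigr).
\end{equation}

\subsection{The choice of the coupled coordinates}
The third coordinate of $Y$ points along one of the straight lines of the helicoid, not along its axis. In this direction the helicoid fails to be a graph only along the lines $b\in\pi\mathbb Z$, and $Y_3^*$ vanishes on these lines. This is what makes $f_\tau$ injective.

The choice matters. If two helicoids are coupled along their axes, the resulting map has the components
\[
e^{iy}\sinh x,\qquad e^{ib}\sinh a,\qquad Cy+Sa,\qquad Cb-Sx .
\]
When $a=-x=\pi C/(2S)$, it takes the same value at $(x,y,a,b)$ and at $(-x,y+\pi,-a,b+\pi)$.

\section{Proof of Part (B) of the Main Theorem}\label{proof}

\subsection{The conformality and period conditions}
Since $C^2-S^2=1$,
\[
\phi_3^2+\phi_6^2=dh^2+dk^2 .
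\]
Therefore $\sum_j\phi_j^2=\psi\cdot\psi+\chi\cdot\chi=0$, which is (W1).

We have $\Phi=\mathcal A(\psi,\chi)$ for a constant invertible matrix $\mathcal A$. As $X$ and $Y$ are immersions, (W2) follows.

The forms $\phi_3,\dots,\phi_6$ are exact, and $\phi_1,\phi_2$ have no real periods. This gives (W3). Hence \eqref{map} is a minimal real K\"ahler submanifold.

\subsection{Embeddedness}

\begin{lemma}\label{helicoid}
If $Y_1(w)=Y_1(w')$ and $Y_2(w)=Y_2(w')$, then $Y_3^*(w)=Y_3^*(w')$. Moreover, $(Y_3^*)^2\le Y_2^2+1$ on $\C$.
\end{lemma}

\begin{proof}
The first equation says that $b=b'$. If $\sin b=0$, then $Y_3^*$ vanishes at both points. Otherwise the second equation gives $a=a'$, so $w=w'$. Finally, $(Y_3^*)^2=Y_2^2+\sin^2b$.
\end{proof}

Suppose that $f_\tau(p,w)=f_\tau(p',w')$. The fourth and fifth coordinates and Lemma \ref{helicoid} give $Y_3^*(w)=Y_3^*(w')$. The first three coordinates then give $X(p)=X(p')$, so $p=p'$. The sixth coordinate now gives $Y_3(w)=Y_3(w')$. Hence $Y(w)=Y(w')$ and $w=w'$.

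Next suppose that $f_\tau(p_j,w_j)$ is bounded. By Lemma \ref{helicoid}, $Y_3^*(w_j)$ is bounded, and hence so is $X(p_j)$. Since $X$ is proper, the points $p_j$ stay in a compact set. Then $X_3^*(p_j)$ is bounded, and so is $Y(w_j)$. Since $Y$ is proper, the points $w_j$ stay in a compact set as well.

Thus $f_\tau$ is a proper injective immersion. This proves (1).

\subsection{Curvature and irreducibility}
Let $z$ be a local coordinate on $\Sigma$, and write $\psi=\psi_0\,dz$ and $\chi=\chi_0\,dw$. Let $\Omega\subset\Sigma\times\C$ be the set where the Gaussian curvature of $\Sigma$ is nonzero and both $dh$ and $dk$ are nonzero. It is open and dense, because $\Sigma$ is not flat.

\begin{lemma}\label{pair}
At a point of $\Omega$, two nonzero tangent vectors $Z,W$ satisfy $\alpha(Z,W)=0$ if and only if one is a multiple of $\partial_z$ and the other is a multiple of $\partial_w$.
\end{lemma}

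\begin{proof}
On $\Omega$ the vectors $\psi_0,\psi_0'$ are independent, since the curvature of $\Sigma$ is nonzero. The vectors $\chi_0,\chi_0'$ are independent everywhere. Applying $\mathcal A$, we see that $F_z,F_{zz},F_w,F_{ww}$ are independent. Also $F_{zw}=0$. Hence $\alpha(Z,W)=0$ if and only if
\[
dz(Z)\,dz(W)=dw(Z)\,dw(W)=0 . \qedhere
\]
\end{proof}

In particular, $\alpha(Z,Z)\ne0$ for $Z\neq0$ on $\Omega$. No ruling can therefore meet $\Omega$, which proves (4).

By Lemma \ref{pair}, the lines spanned by $\partial_z$ and $\partial_w$ are the only pair of complex lines with zero bisectional curvature. We compute the angle $\theta\in(0,\pi/2]$ between them. From \eqref{forms},
\begin{gather*}
|F_z|^2=|\psi_0|^2+2S^2|h'|^2,\qquad |F_w|^2=|\chi_0|^2+2S^2|k'|^2,\\
F_z\cdot\overline{F_w}=-2iCS\,h'\,\overline{k'} .
\end{gather*}
Let $s=|\nabla X_3|$ and $t=|\nabla Y_3|$, computed on the two minimal surfaces in $\R^3$. Then $s,t\in[0,1]$, with $s^2=2|h'|^2/|\psi_0|^2$ and $t^2=2|k'|^2/|\chi_0|^2$. Consequently,
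\begin{equation}\label{angle}
\cos\theta=\frac{CS\,st}{\sqrt{(1+S^2s^2)(1+S^2t^2)}}>0\qquad\text{on }\Omega .
\end{equation}

The de Rham factors of a K\"ahler manifold are K\"ahler \cite[Chapter IX]{KN}. So if an open set were a Riemannian product, a smaller one would be a product of two complex curves. The tangent lines of these curves are orthogonal and have zero bisectional curvature. This contradicts Lemma \ref{pair} and \eqref{angle}, and proves (2).

\subsection{Non-holomorphicity and the parameter $\tau$}

\begin{lemma}\label{unique}
The only parallel orthogonal complex structures of the metric induced by $f_\tau$ are $\pm J$.
\end{lemma}

\begin{proof}
Let $J'\neq\pm J$ be another one. Suppose that it induces the same orientation as $J$. The two K\"ahler forms are then independent parallel self-dual forms, so the metric is hyperk\"ahler and hence Ricci-flat. But the Ricci curvature is a sum of nonpositive bisectional curvatures, and it is negative on $\Omega$.

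Suppose instead that $J'$ induces the opposite orientation. Then it commutes with $J$, and $JJ'$ is a parallel symmetric involution with two-dimensional eigenspaces. The metric is then locally a product, contrary to (2).
\end{proof}

The Gauss map of a nonflat minimal surface in $\R^3$ is a nonconstant map into a smooth conic, so the values of its Weierstrass data span $\C^3$. Hence the values of $\Phi=\mathcal A(\psi,\chi)$ span $\C^6$. In particular, $f_\tau$ lies in no affine hyperplane.

If the image were a complex submanifold for some $J_0$, then $J_0$ would induce a parallel orthogonal complex structure on it. By Lemma \ref{unique}, $f_\tau$ would be holomorphic for $J_0$ or for $-J_0$. By Lemma \ref{criteria}, the values of $\Phi$ would span at most three dimensions. This contradiction proves (3).

Finally, Lemmas \ref{pair} and \ref{unique} show that the supremum of $\cos\theta$ over $\Omega$ depends only on the metric. The right side of \eqref{angle} increases in both $s$ and $t$. The normals of a complete nonflat minimal surface in $\R^3$ are dense in the sphere \cite{Os}, so $s$ and $t$ both have supremum $1$. Therefore
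\[
\sup_\Omega\cos\theta=\frac{CS}{1+S^2}=\tanh\tau .
\]
Thus the metric determines $\tau$. This proves (5) and completes the proof of the Main Theorem. \qed

\begin{thebibliography}{99}

\bibitem{Ab} K.~Abe, \emph{On a class of hypersurfaces of $\R^{2n+1}$}, Duke Math. J. \textbf{41} (1974), 865--874.

\bibitem{APS} C.~Arezzo, G.~P.~Pirola and M.~Solci, \emph{The Weierstrass representation for pluriminimal submanifolds}, Hokkaido Math. J. \textbf{33} (2004), 357--367.

\bibitem{DG1} M.~Dajczer and D.~Gromoll, \emph{Real Kaehler submanifolds and uniqueness of the Gauss map}, J. Differential Geom. \textbf{22} (1985), 13--28.

\bibitem{DG2} M.~Dajczer and D.~Gromoll, \emph{The Weierstrass representation for complete minimal real Kaehler submanifolds of codimension two}, Invent. Math. \textbf{119} (1995), 235--242.

\bibitem{DR1} M.~Dajczer and L.~Rodr\'iguez, \emph{Rigidity of real Kaehler submanifolds}, Duke Math. J. \textbf{53} (1986), 211--220.

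\bibitem{DR2} M.~Dajczer and L.~Rodr\'iguez, \emph{Complete real K\"ahler minimal submanifolds}, J. Reine Angew. Math. \textbf{419} (1991), 1--8.

\bibitem{FZ1} L.~A.~Florit and F.~Zheng, \emph{Complete real K\"ahler Euclidean hypersurfaces are cylinders}, Ann. Inst. Fourier \textbf{57} (2007), 155--161.

\bibitem{FZ2} L.~A.~Florit and F.~Zheng, \emph{Complete real K\"ahler submanifolds in codimension two}, Math. Z. \textbf{258} (2008), 291--299.

\bibitem{Fu} H.~Furuhata, \emph{Construction and classification of isometric minimal immersions of K\"ahler manifolds into Euclidean spaces}, Bull. London Math. Soc. \textbf{26} (1994), 487--496.

\bibitem{He} P.~Hennes, \emph{Weierstrass representations of minimal real K\"ahler submanifolds}, Ph.D. thesis, Stony Brook University, 2001.

\bibitem{HO} D.~Hoffman and R.~Osserman, \emph{The geometry of the generalized Gauss map}, Mem. Amer. Math. Soc. \textbf{28} (1980), no.~236.

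\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry}, Vol.~II, Interscience, 1969.

\bibitem{LY} J.~Lee and E.~Yeon, \emph{Embedded minimal surfaces with three ends associated with the Hoffman--Osserman catenoids}, arXiv:2610.34856.

\bibitem{Os} R.~Osserman, \emph{A Survey of Minimal Surfaces}, 2nd ed., Dover, 1986.

\end{thebibliography}

\end{document}
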